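\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Logarithmic aging and the law of diffusive arrest at the noise-perturbed onset of chaos in logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the logistic map at the onset of chaos relaxes, ages and diffuses under weak Gaussian noise of amplitude $\sigma$. Baldovin and Robledo [Phys. Rev. E \textbf{72}, 066213 (2005)] found numerically that this system resembles a glass former. We prove matching upper and lower bounds for their observables that hold from the crossover time $t_x$ to infinite times. At lags $t$ that are multiples of $t_x$, the ensemble correlation obeys $1-c_e(t_w,t_w+t)\asymp[\Lambda(t)/\Lambda(t_w+t)]^{b}$, where $\Lambda(t)=\min\{\ln(2+t/t_x),\sigma^{-2}\}$ and $b\simeq0.622$. Thus aging survives the noise, and time translation invariance is reached only after a time exponential in $\sigma^{-2}$. For the repeated-cell map we prove that the diffusion coefficient vanishes as $\sigma^{\theta}$, with $\theta\simeq0.881$. Both exponents are given exactly in terms of universal constants of period doubling.
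\end{abstract}

\maketitle

\section{Introduction}

A particle that obeys a Langevin equation in a rugged potential crosses a barrier of height $E$ in a time of order $\exp(E/T)$. When barriers of many sizes are present, the particle has at time $t$ explored only the region enclosed by those higher than $T\ln t$. This is a familiar source of slow relaxation and aging in models of glasses \cite{ogielski,fisher}, where the hierarchy of barriers is usually postulated.

A nonlinear map can generate such a hierarchy by itself. We consider the logistic map with additive noise,
\begin{equation}
x_{t+1}=R\big(f(x_t)+\sigma\xi_{t+1}\big),\qquad f(x)=1-\mu x^2, \label{model}
\end{equation}
near the accumulation point $\mu_c=1.40115\ldots$ of period doublings. The $\xi_t$ are independent standard Gaussian variables. The function $R$ folds the line onto $[-1,1]$ by reflections at $\pm1$; some such rule is needed to prevent escape to infinity.

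Robledo \cite{robledo} proposed that this system is an analog of a supercooled liquid, with a relaxation time $t_x\sim\sigma^{-0.367}$. Baldovin and Robledo \cite{br} tested the proposal on the correlation
\begin{equation}
c_e(t_1,t_2)=\frac{\av{x_{t_1}x_{t_2}}-\av{x_{t_1}}\av{x_{t_2}}}{\chi_{t_1}\chi_{t_2}},\qquad \chi_t^2=\Var x_t,
\end{equation}
for trajectories started at $x_0=0$. Their simulations indicated two-step relaxation and time translation invariance (TTI) for $\sigma>0$, and aging of a time-averaged correlation for $\sigma=0$. In a spatially periodic version of the map they saw a passage from diffusion through subdiffusion to arrest. A stepwise growth of $\chi_t$ had been observed in Ref.~\cite{ubiquity}. These findings are reviewed in Ref.~\cite{review}.

Analytical work has concerned other quantities. The noise constant $\nu\simeq6.619$ was found by renormalization arguments \cite{cnr,swm}. Vul, Sinai and Khanin \cite{vsk} developed a rigorous thermodynamic formalism for the attractor and proved that the stationary measure converges to the noiseless one as $\sigma\to0$. Graham, Hamm and T\'el \cite{ght,hg} described the noise scaling of invariant probabilities by quasipotentials, and the picture of self-similar activation barriers used below goes back to them. D\'{\i}az-Espinosa and de la Llave \cite{dl} proved a central limit theorem for $x_t$ when $\sigma$ is smaller than an inverse power of $t$, so that the noise acts linearly. To our knowledge no law has been derived for $c_e$ beyond $t_x$, or for the diffusion coefficient $D$.

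Here we derive both. We write $X\asymp Y$ when $X/Y$ lies between positive constants that do not depend on $\sigma$, on the times, or on the band indices introduced below. We prove that
\begin{equation}
1-c_e(t_w,t_w+t)\asymp\left[\frac{\Lambda(t)}{\Lambda(t_w+t)}\right]^{b},\qquad
\Lambda(t)=\min\{\ln(2+t/t_x),\sigma^{-2}\}, \label{main}
\end{equation}
for all $t_w\ge t_x$ and all positive multiples $t$ of $t_x$, and that $D\asymp\sigma^\theta$. The exponents are
\begin{equation}
b=\frac{\ln\beta}{\ln\nu}\simeq0.622,\qquad \theta=1-\frac{\ln(\alpha/2)}{\ln\nu}\simeq0.881. \label{exponents}
\end{equation}
Here $\alpha\simeq2.5029$ and $\delta\simeq4.6692$ are Feigenbaum's constants, and $\beta\simeq3.2375$ is the scale factor of the root mean square band width \cite{hz}. The results hold for small $\sigma$, uniformly in the window
\begin{equation}
|\mu-\mu_c|\le H\sigma^{\gamma},\qquad\gamma=\ln\delta/\ln\nu, \label{window}
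\end{equation}
for any fixed $H$. This is the window in which Ref.~\cite{br} places the noise-shifted threshold $\mu_c(\sigma)$.

Section II gives estimates for the noisy motion that are uniform over the levels of the cascade. In Section III we obtain the spreading of an ensemble, and in Section IV the aging law (\ref{main}). Section V treats the repeated-cell map, and Section VI discusses the results and their limits.

\section{Noise-perturbed onset of chaos}

We first recall what is known about the noiseless map. The doubling operator is $\mathcal Rh(x)=h(h(ax))/a$, with $a=h(1)$. On a space of even analytic unimodal maps with $h(0)=1$ it has a hyperbolic fixed point $g$, whose only expanding eigenvalue is $\delta$. One has $g(1)=-1/\alpha$ and $g'(1)=-\alpha$. At $\mu=\mu_c$ the renormalized maps $f_n^c=\mathcal R^nf$ converge exponentially to $g$ \cite{lanford,lyubich}. The maps $f^c_n$ and $g$ have negative Schwarzian derivative, and all their periodic orbits are repelling \cite{lanford,dmvs}.

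For general $\mu$ put $\lambda_n=f^{2^n}(0)$, $f_n(x)=f^{2^n}(\lambda_nx)/\lambda_n$, $a_n=f_n(1)$ and $B_n=[a_n,1]$. The letters $c,C$ denote positive constants. As long as $|\mu-\mu_c|\delta^n$ is below a small constant,
\begin{equation}
\|f_n^c-g\|\le Ce^{-cn},\qquad\|f_n-f_n^c\|\le C|\mu-\mu_c|\delta^n \label{renorm}
\end{equation}
in the $C^2$ norm on a neighborhood of $[-1,1]$. The second bound follows by induction: in an adapted analytic norm, $d_n=\|f_n-f^c_n\|$ obeys $d_{n+1}\le(\delta+Ce^{-cn}+Cd_n)d_n$. If $p_n$ is the positive fixed point of $f_n$, the period-doubling order
\begin{equation}
-p_n<a_n<0<a_na_{n+1}<p_n<f_n(a_n)<1 \label{order}
\end{equation}
holds with margins that are uniform in $n$, by compactness.

The \emph{bands} of level $n$ are the intervals $I_{n,j}$ with endpoints $f^j(0)$ and $f^{j+2^n}(0)$, $1\le j\le2^n$. We read $j$ modulo $2^n$ and denote the lengths by $\ell_{n,j}$. The map takes $I_{n,j}$ onto $I_{n,j+1}$, and the central band is $I_{n,0}=\lambda_nB_n$. Each band contains two sub-bands, $I_{n+1,j}$ and $I_{n+1,j+2^n}$. The next lemma is essentially known \cite{vsk,feigenbaum}; we need it uniformly in $\mu$.

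\begin{lemma}\label{geo}
There are numbers $\nu\ge\alpha^2$ and $\beta>1$, determined by $g$, such that the following hold when $|\mu-\mu_c|\delta^n$ is small.

(i) The two sub-bands of $I_{n,j}$ and the gap between them have lengths $\asymp\ell_{n,j}$. Also $\ell_{n,0}\asymp|\lambda_n|\asymp\alpha^{-n}$ and $\ell_{n,1}\asymp\alpha^{-2n}$.

(ii) $\sum_j\ell_{n,j}^{-2}\asymp\nu^{2n}$. For $k\le n$, the mean of $\ell_{n,i}^2$ over the bands $I_{n,i}\subset I_{k,j}$ is $\asymp\ell_{k,j}^2\beta^{-2(n-k)}$.

(iii) $\sum_{0<j<2^n}\ell_{n,j}/\dist(I_{n,j},0)\le C$.
\end{lemma}

\begin{proof}
Let $\psi_{k,0}(x)=a_kx$ and $\psi_{k,1}(x)=f_k^{-1}(a_kx)$, using the positive branch. The bands are the images of $B_n$ under $\psi_{0,e_0}\circ\cdots\circ\psi_{n-1,e_{n-1}}$, where $e$ is a binary word. By the minimum principle for negative Schwarzian derivative, $|g'|>1$ between the fixed point of $g$ and $1$. So both branches contract by a factor less than $1/2$ for all $k$ beyond a fixed value.

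Apply the composition to any point of $B_n$, and the corresponding composition for $g$ to any point of $[-1/\alpha,1]$. At stage $k$ the two points differ by at most $C2^{k-n}+C\sum_{k\le i<n}2^{k-i}\|f_i-g\|$. By Eq.~(\ref{renorm}) these differences have a bounded sum. Hence the derivative of the composition is everywhere of size $\asymp w(e)$, the length of the corresponding band of $g$. With Eq.~(\ref{order}) and $\ell_{n,1}=\mu\lambda_n^2$, this gives (i).

The same estimate gives $w(ee')\asymp w(e)w(e')$. So the sums $Z_n=\sum_ew(e)^{\pm2}$ satisfy $Z_{n+k}\asymp Z_nZ_k$, and by subadditivity they are comparable to exact exponentials. This defines $\nu$ and $\beta$ and proves (ii).

The bands whose index is an odd multiple of $2^k$ lie in the noncentral sub-band of $I_{k,0}$, at distance at least $c\ell_{k,0}$ from the origin. By (i) their total length is at most $Ce^{-c(n-k)}\ell_{k,0}$. Summing over $k<n$ gives (iii).
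\end{proof}

We define the effective noise at level $n$, the last level $N$, and the crossover time by
\begin{equation}
s_n=\sigma\nu^n,\qquad N=\max\{n:s_n\le s_*\},\qquad t_x=2^N\asymp\sigma^{-\ln2/\ln\nu}.
\end{equation}
The small constant $s_*$ will be decreased finitely many times in this section. The constants in Lemmas \ref{geo}--\ref{occ} do not depend on it. In the window (\ref{window}) we have $|\mu-\mu_c|\delta^N\le Hs_*^\gamma$, so Lemma \ref{geo} applies at all levels $n\le N$.

Let $J_{n,j}$ be the $\kappa\ell_{n,j}$-neighborhood of $I_{n,j}$. These intervals are nested like the bands. By (i) we can fix $\kappa$ so that $\dist(J_{n,i},J_{n,j})\ge\kappa\ell_{n,j}$ for $i\ne j$, so that (iii) holds for the $J_{n,j}$, and so that all of them except $J_{n,1}$ lie in $(-1,1)$.

Fix $n\le N$, write $L=2^n$, and drop the index $n$ from $J$ and $\ell$. For $0<j<L$ let $\tilde f_j$ equal $f$ on $J_j$ and continue it along its tangents outside. Define
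\[
G_j=\lambda_n^{-1}\tilde f_{L-1}\circ\cdots\circ\tilde f_j,\qquad G_L(x)=x/\lambda_n .
\]
Then $G_j$ maps $I_{n,j}$ onto $B_n$. Since $f'(x)=-2\mu x$, (iii) says that the oscillations of the functions $\ln|\tilde f_j'|$ have a bounded sum. Therefore, for \emph{arbitrary} points $y_k$,
\begin{equation}
\prod_{i\le k<j}|\tilde f_k'(y_k)|\asymp\frac{\ell_j}{\ell_i},\qquad |G_j'|\asymp\frac1{\ell_j},\qquad|G_j''|\le\frac C{\ell_j^{2}}. \label{dist}
\end{equation}
The last bound follows from $|G_j''/G_j'|\le C\sum_{j\le i<L}(\ell_i/\ell_j)/\dist(J_i,0)$. In particular, the linearized noise accumulated in $L$ steps has rescaled variance $\asymp\sigma^2\sum_j\ell_j^{-2}\asymp s_n^2$. This identifies $\nu$ with the constant of Refs.~\cite{cnr,swm}.

Choose a small $\eta_0$ such that the $\eta_0$-neighborhood $V$ of $B_n$ satisfies $G_j^{-1}(V)\subset J_j$ for all $j$. Let $\Gamma\ge1$ bound $|f_n'|$ on $[-1-\eta_0,1+\eta_0]$, and put $U(\eta)=[a_n-(\Gamma+1)\eta,\,1+\eta]$. Fix $\eta$, independent of $n$, so that $U(3\eta)\subset V\cap(-p_n,\infty)$.

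A \emph{block} consists of $L$ steps from a point with $|x_0/\lambda_n|\le1+2\eta$. Set $\tilde x_1=x_1$, $\tilde x_{j+1}=\tilde f_j(\tilde x_j)+\sigma\xi_{j+1}$, and
\[
M_0=G_1(f(x_0)),\qquad M_j=G_j(\tilde x_j),\qquad\Delta=\sigma|\xi_1|/\ell_1+\max_{j\le L}|M_j-M_0| .
\]
As long as the $M_j$ stay in $V$, we have $\tilde x_j=x_j$. Moreover $M_0=f_n(x_0/\lambda_n)$. Indeed, this identity holds whenever $M_0\in V$. It extends by continuity from $x_0=0$, because its right side remains in the interior of $V$.

\begin{lemma}\label{block}
For $r\ge0$:

(a) $P(\Delta\ge r)\le Ce^{-cr^2/s_n^2}$. The same bound holds for the displacement of $M$ in a block entered at an intermediate step.

(b) The density of $M_L$, restricted to the event $\Delta\ge r$, is at most $Cs_n^{-1}e^{-cr^2/s_n^2}$.

(c) If $y\in B_n$ and $|y-M_0|\le r$, the density of $M_L$ at $y$, restricted to the event $\Delta\le C(r+s_n)$, is at least $cs_n^{-1}e^{-Cr^2/s_n^2}$.
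\end{lemma}

\begin{proof}
For $n=0$ these are bounds on one reflected Gaussian variable, so let $n\ge1$. Since $R$ is 1-Lipschitz, $|M_1-M_0|\le C\sigma|\xi_1|/\ell_1\le Cs_n|\xi_1|$. For $j\ge2$,
\[
M_j-M_{j-1}=G_j(w+\sigma\xi_j)-G_j(w),\qquad w=\tilde f_{j-1}(\tilde x_{j-1}).
\]
By Eq.~(\ref{dist}) this has conditional mean $O(\sigma^2/\ell_j^2)$ and is a $C\sigma/\ell_j$-Lipschitz function of $\xi_j$. A centered $K$-Lipschitz function $Z$ of a standard Gaussian variable satisfies $\av{e^{uZ}}\le e^{u^2K^2/2}$ \cite{blm}. So the total drift is $O(s_n^2)$, and the remainder is a martingale with sub-Gaussian parameter $O(s_n)$. Doob's inequality for its exponential gives (a).

Let $v$ be the unit vector with $v_1=0$ and $v_i\propto\operatorname{sgn}(G_i')/\ell_i$ for $2\le i\le L$. Split the noise into the standard Gaussian variable $z=\xi\cdot v$ and the independent orthogonal part $\omega$. By Eq.~(\ref{dist}), for $2\le i\le j$ the derivative $\partial M_j/\partial\xi_i$ has the sign of $G_i'$ and size $\asymp\sigma/\ell_i$. Since $\ell_2\le4\ell_1$, omitting $i=1$ changes $\sum\ell_i^{-2}$ only by a bounded factor. Thus, for every realization,
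\[
0\le\partial_zM_j\le Cs_n,\qquad\partial_zM_L\ge cs_n .
\]
Let $\Delta_0(\omega)$ be the value of $\Delta$ at $z=0$. Then $|\Delta-\Delta_0|\le Cs_n|z|$, so $\Delta_0$ also satisfies (a).

For each $\omega$ exactly one value $z(\omega)$ gives $M_L=y$. The density at $y$ on an event $E$ is therefore $\asymp s_n^{-1}\langle\mathbf 1_E(\omega,z(\omega))\,e^{-z(\omega)^2/2}\rangle_\omega$. If $\Delta\ge r$, then $\Delta_0\ge r/2$ or $|z|\ge cr/s_n$, which gives (b). With probability at least $1/2$ we have $\Delta_0\le Cs_n$. In case (c) this implies $|z(\omega)|\le C(1+r/s_n)$ and $\Delta\le C(r+s_n)$, which gives the lower bound.
\end{proof}

The noisy counterparts of the bands are the \emph{tubes} $T_{n,j}=G_j^{-1}(U(\eta))\subset J_{n,j}$. Put $A_n=\bigcup_jT_{n,j}$ and $A=\bigcap_{n\le N}A_n$. A trajectory is \emph{$n$-regular with phase $j$} on a time interval if $x_u\in T_{n,j+u}$ throughout, and reflections occur only in steps that start in $T_{n,0}$. The next three lemmas describe confinement to the tubes, mixing inside them, and return to them.

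\begin{lemma}\label{conf}
If $x_0\in T_{n,j}$, the trajectory is $n$-regular with phase $j$ on $[2L,t]$, except with probability at most $C(1+t/L)e^{-c_0/s_n^2}$. For $j=0$ the interval can be taken to be $[0,t]$.
\end{lemma}

\begin{proof}
By Lemma \ref{block}(a) we may assume that $M$ moves by less than $\eta$ in every block. In the initial incomplete block it stays in $U(2\eta)$. In the next block $M_0\in[a_n-2\Gamma\eta,1]$, so $M$ stays in $U(2\eta)$ and $|M_L|\le1+\eta$. Every block with $|x_0/\lambda_n|\le1+\eta$ has $M_0\in[a_n-\Gamma\eta,1]$ and stays in $U(\eta)$.
\end{proof}

\begin{lemma}\label{minor}
If $x_0\in T_{n,0}$, the density of $x_L/\lambda_n$ is at least $\epsilon_n=e^{-C/s_n^2}$ everywhere on $B_n$.
\end{lemma}

\begin{proof}
Fix a large $k$. If $n<k$, the Gaussian density of the last step suffices. Otherwise put $n'=n-k$ and $L'=2^{n'}$. With probability at least $1/2$ we have $x_{L-L'}\in T_{n,L-L'}$. The last $L'$ steps then form a block of level $n'$. In that block both $M_0$ and the target interval $\lambda_nB_n/\lambda_{n'}$ are within $C\alpha^{-k}$ of the origin. For $k$ large and $s_*$ small, the paths counted in Lemma \ref{block}(c) stay in $B_{n'}$ and are true trajectories. Since $s_{n'}=\nu^{-k}s_n$, the bound follows.
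\end{proof}

\begin{lemma}\label{occ}
If $x_0\in A$, $n\le N$ and $u\ge2^{n+1}$, then
\begin{equation}
P(\text{not $n$-regular on }[u,u+w])\le C(1+w/2^n)e^{-c/s_n^2}. \label{reg}
\end{equation}
For $x_0=0$, and for the stationary process, this holds for all $u$.
\end{lemma}

\begin{proof}
We first show that there is a constant $K\ge4$ such that, for $n<N$ and any start in $A_n$,
\begin{equation}
P(x_{KL}\in A_{n+1})\ge h_n:=c\,e^{-c_0/(2s_{n+1}^2)}. \label{descent}
\end{equation}

For $f^c_n$ and $g$, the second iterate is increasing between $0$ and the positive fixed point. It lies below the diagonal there, because all periodic orbits repel. By compactness and Eq.~(\ref{renorm}), for each $d>0$ and small enough $s_*$ we get $a_n\le f_n^2(y)\le y-c(d)$ on $[0,p_n-d]$. Also, $f_n$ is even and maps $(p_n,1+\eta]$ into $(-p_n+\eta,p_n)$. Hence every point of $U(\eta)$ at distance at least $d$ from $p_n$ falls into the central sub-band $[a_n,a_na_{n+1}]$ after a number of iterations of $f_n$ bounded in terms of $d$.

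The noisy trajectory reaches $T_{n,0}$ within $3L$ steps with probability at least $1/2$. Its next block ends in $U(\eta)$, at distance at least $d$ from $p_n$, with probability at least $cd\,e^{-Cd^2/s_n^2}$. This follows from Lemma \ref{block}(a) if $|M_0-p_n|\ge2d$, and otherwise from Lemma \ref{block}(c) with $y\in[p_n+d,p_n+2d]$. Fix $d$ so small that $Cd^2\le c_0/(2\nu^2)$. For small $s_*$, with probability at least $1/2$, the following blocks track the noiseless orbit closely enough to end in $T_{n+1,0}$. Lemma \ref{conf} then gives Eq.~(\ref{descent}).

Now let $q_n(u)=P(x_u\notin A_n)$ and $e_n=CKe^{-c_0/s_{n+1}^2}$. Lemma \ref{conf} and Eq.~(\ref{descent}) give
\[
q_{n+1}(u+KL)\le e_n+(1-h_n)q_{n+1}(u)+h_nq_n(u).
\]
Lemma \ref{conf} also gives $q_{n+1}(u)\le e_n$ for $4L\le u\le(K+4)L$. So $Q_n=\sup_{u\ge2^{n+1}}q_n(u)$ obeys $Q_{n+1}\le Q_n+e_n/h_n$. Since $f([-1,1])=B_0$, we have $Q_0\le Ce^{-c/\sigma^2}$, and summation yields $Q_n\le Ce^{-c/s_n^2}$.

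Equation (\ref{reg}) follows by applying Lemma \ref{conf} from time $u-2L$, or from time $0$ if $u<4L$. For fixed $\sigma$ the transition density is at least $e^{-C/\sigma^2}$, so the law of $x_u$ converges in total variation to a unique stationary law $\pi$. Letting $u\to\infty$ gives the stationary case.
\end{proof}

Note that $2^{N-n}\le1/s_n$. We can thus fix $s_*$ so that, for time intervals of length at most $10t_x$, the bounds in Lemmas \ref{conf} and \ref{occ} summed over all $n\le N$ are below $1/100$.

\section{Many-step relaxation}

In a supercooled liquid the plateau of a correlation function ends in a single structural relaxation. In the map the levels of the cascade are lost one after another, beginning at $t_x$. Define the surviving level by
\begin{equation}
n(t)=\max\{n\le N:\ s_n^2\Lambda(t)\le1\},\qquad\text{so that}\qquad\nu^{-n(t)}\asymp\sigma\sqrt{\Lambda(t)}. \label{clock}
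\end{equation}
At time $t$ the ensemble is spread over one band of this level.

\begin{theorem}\label{spread}
If $x_0\in A\cap T_{N,j}$ and $t\ge t_x$, then $\chi_t\asymp\ell_{n(t),j+t}$. In particular, for $x_0=0$ and $t$ a positive multiple of $t_x$,
\begin{equation}
\chi_t^2\asymp[\sigma^2\Lambda(t)]^{\ln\alpha/\ln\nu},\qquad\ln\alpha/\ln\nu\simeq0.485 .
\end{equation}
\end{theorem}

We need to show that levels coarser than $n(t)$ survive and that finer ones do not. For $k<0$ we set $T_{k,j}=[-1,1]$ and $\ell_{k,j}=2$, and call every trajectory $k$-regular.

Write $n=n(t)$. Let $P_k(t)\le1$ be the bound in Lemmas \ref{conf} and \ref{occ} for level $k$ and intervals of length $4t$. Suppose that $0\le k\le n-K_0$, with $K_0\ge3$. Then $\ln(2+t/t_x)=\Lambda(t)\le\nu^{-2K_0}s_k^{-2}$, and $1+4t/2^k\le4e^{\Lambda(t)}/s_k$. For a large fixed $K_0$ the exponential factor in Eq.~(\ref{reg}) dominates, so $P_k(t)<1/100$ and
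\begin{equation}
P_k(t)\le C\exp[-c\nu^{2(n-k)}\Lambda(t)]\qquad(k\le n-K_0). \label{survive}
\end{equation}
Since $\ell_{k-1,i}\le C^{n-k+1}\ell_{n,i}$, it follows that
\begin{equation}
\sum_{0\le k\le n-K_0}\ell_{k-1,i}^2P_k(t)\le C\ell_{n,i}^2e^{-c\Lambda(t)}. \label{tail}
\end{equation}

The loss of the finer levels is expressed by the next lemma. It is a quantitative statement in the spirit of the zero-two law for Markov operators \cite{os}.

\begin{lemma}\label{shift}
There are constants $K_1$ and $\Lambda_0$ with the following property. Let $x_0\in A$, $\Lambda(t)\ge\Lambda_0$ and $m=n(t)+K_1$. Then $m<N$, and for all $u\ge t$ the laws of $x_u$ and $x_{u+2^m}$ differ in total variation by at most $Ce^{-c\Lambda(t)}$.
\end{lemma}

\begin{proof}
Choose $K_1$ so that $\epsilon_m\ge e^{-\Lambda(t)/2}$. Then choose $\Lambda_0$ so that $m<N$ and $t\ge12t_x$. Put $L=2^m$. A trajectory started in $T_{m,j}$, $1\le j\le L$, is in $T_{m,0}$ at time $3L-j$ with probability at least $1/2$. By Lemma \ref{minor}, its law at time $4L$ dominates $(\epsilon_m/2)\pi_j$, where the probability measure $\pi_j$ depends only on $j$.

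Take a function $0\le\varphi\le1$, and let $\varphi_i(x)$ be the mean of $\varphi(x_{u-i})$ for a trajectory started at $x$. Both $\varphi_i(x_i)$ and $\varphi_i(x_{i+L})$ are martingales in $i$ with values in $[0,1]$. Their means are $\av{\varphi(x_u)}$ and $\av{\varphi(x_{u+L})}$.

Let $v_i(x)$ be the variance of $\varphi_{i+4L}(x_{4L})$ for a trajectory started at $x$. Martingale increments are orthogonal, so the sum of $\av{v_i(x_i)+v_i(x_{i+L})}$ over $i=4L,8L,\ldots$ up to $u-4L$ is at most $1/2$. For one such $i$ the term is at most $CL/u$. For $x\in T_{m,j}$, the domination and Jensen's inequality give
\[
\Big(\varphi_i(x)-\int\varphi_{i+4L}\,d\pi_j\Big)^2\le2v_i(x)/\epsilon_m .
\]
By Lemma \ref{occ}, $x_i$ and $x_{i+L}$ lie in the same tube of level $m$, except with probability $Ce^{-c/s_m^2}$. Hence
\[
|\av{\varphi(x_u)}-\av{\varphi(x_{u+L})}|\le C\sqrt{L/(u\epsilon_m)}+Ce^{-c/s_m^2}.
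\]
Finally, $u/L\ge e^{\Lambda(t)}/3$ and $s_m^{-2}\asymp\Lambda(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spread}]
Write $n=n(t)$ and $\ell=\ell_{n,j+t}$. The intervals $J$ are nested and are disjoint at each level, so $x_0\in T_{k,j}$ for all $k\le N$. Fix $y\in I_{n,j+t}$. If $x_t\in T_{n-K_0,j+t}$, then $|x_t-y|\le C\ell$. Otherwise let $k$ be the lowest level with $x_t\notin T_{k,j+t}$; then $|x_t-y|\le C\ell_{k-1,j+t}$. Equation (\ref{tail}) gives $\chi_t^2\le\av{(x_t-y)^2}\le C\ell^2$.

For the lower bound, first let $\Lambda(t)$ exceed a large constant, and take $m$ from Lemma \ref{shift}. With probability at least $0.9$, $x_t\in T_{n-K_0,j+t}$ and the trajectory is $(m+1)$-regular on $[t,t+2^m]$. Then $x_t$ lies in a tube of level $m+1$ and length $\asymp\ell$, and $x_{t+2^m}$ lies in a different one. So $|x_{t+2^m}-x_t|\ge c_1\ell$.

Suppose an interval of length $c_1\ell/2$ contained $x_t$ with probability at least $0.9$. By Lemma \ref{shift} it would contain $x_{t+2^m}$ with probability at least $0.8$. The three events would then intersect, which is impossible. By Chebyshev's inequality, $\chi_t\ge c\ell$.

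Now let $\Lambda(t)$ be bounded. Put $k=n-K_0$ and $L=2^k$. Then $N-k$ is bounded, so $\epsilon_k\ge c$. Write $j+t\equiv i\pmod L$ with $1\le i\le L$. By Lemma \ref{conf}, $x_{t-i-L}\in T_{k,0}$ with probability at least $1/2$. By Lemma \ref{minor}, $x_{t-i}/\lambda_k$ then has density at least $c$ on $B_k$. The map $f_k$ takes $B_k$ onto itself with bounded derivative. So, by Lemma \ref{block}(a), each of the events $|G_i(x_t)-\frac14|\le\frac18$ and $|G_i(x_t)-\frac34|\le\frac18$ has probability at least $c$. They correspond to sets at distance at least $c\ell$, and again $\chi_t\ge c\ell$.
\end{proof}

\section{Aging}

A system ages when its correlations keep depending on the waiting time $t_w$. In simple aging they depend on $t/t_w$, while in activated aging they depend on a ratio of logarithms \cite{fisher}. The map shows the first form without noise and the second with noise.

For $\sigma=0$ and $\mu=\mu_c$, Ref.~\cite{br} averages over multiples of the two reference times and finds a collapse in $t/t_w$ for odd $t_w$. For the long-run average of $x_{it_w}x_{i(t_w+t)}$ over $i$, this collapse is exact. Up to an error $\max_j\ell_{n,j}$, the position $x_u$ depends only on $u$ modulo $2^n$, and multiplication by an odd integer permutes these residues. Letting $n\to\infty$, we see that the average exists and is unchanged when $t$ and $t_w$ are multiplied by the same odd integer. For odd $t_w$ it therefore depends only on the fraction $t/t_w$.

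Noise removes this arithmetic scaling, but the dependence on $t_w$ remains.

\begin{theorem}\label{aging}
Let $x_0=0$ and $t_w\ge t_x$, and let $t$ be a positive multiple of $t_x$. Then Eq.~(\ref{main}) holds with $b=\ln\beta/\ln\nu$.
\end{theorem}

\begin{proof}
We start from
\begin{equation}
\frac{\av{\Var(x_{t_w+t}|x_{t_w})}}{2\chi_{t_w+t}^2}\le1-c_e\le\frac{\av{(x_{t_w+t}-x_{t_w})^2}}{2\chi_{t_w}\chi_{t_w+t}}. \label{sandwich}
\end{equation}
The left inequality holds because $(1-c_e^2)\chi_{t_w+t}^2$ is the mean square error of the best linear predictor, which is at least that of the conditional mean. The right one follows by expanding $\Var(x_{t_w+t}-x_{t_w})$.

Suppose first that $t>t_w$, or that $\Lambda(t_w)$ is below a given constant. Then $\Lambda(t)\asymp\Lambda(t_w+t)$. With probability at least $1/2$ we have $x_{t_w}\in A\cap T_{k,t_w}$, where $k=n(t_w+t)-K_0$. On this event Theorem \ref{spread} gives $\Var(x_{t_w+t}|x_{t_w})\asymp\ell_{k,t_w}^2\asymp\chi^2_{t_w+t}$. So $1-c_e\asymp1$, as required.

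Now let $t\le t_w$ and let $\Lambda_w=\Lambda(t_w)$ be large. Put
\[
n=n(t),\qquad n_w=n(t_w)\le n,\qquad k=n_w-K_0,\qquad m=n_w+K_1,\qquad\ell=\ell_{n_w,t_w}.
\]
By Theorem \ref{spread}, $\chi_{t_w}\asymp\chi_{t_w+t}\asymp\ell$. By Eq.~(\ref{clock}), the right side of Eq.~(\ref{main}) is $\asymp\beta^{-2(n-n_w)}\ge c\Lambda_w^{-b}$. We must therefore compare both numerators in Eq.~(\ref{sandwich}) with $\ell^2\beta^{-2(n-n_w)}$. Errors of order $\ell^2e^{-c\Lambda_w}$ are negligible.

Consider the times $u=t_w+i2^m$ with $0\le i<2^{N-m}$, and denote the mean over them by a bar. There are at most $1/s_m\le C\Lambda_w^{1/2}$ of them. Let $Y_u$ be a fixed function of $(x_u,x_{u+t})$ with $0\le Y_u\le C\ell^2$. Lemma \ref{shift} and the Markov property give
\begin{equation}
\av{Y_{t_w}}=\langle\overline{Y}\rangle+O(\ell^2e^{-c\Lambda_w}). \label{average}
\end{equation}

For the lower bound take $Y_u=\min\{\Var(x_{u+t}|x_u),\ell^2\}$. With probability at least $1/2$, $x_{t_w}\in T_{k,t_w}$ and the trajectory is regular at all levels on $[t_w,t_w+t_x]$. The points $x_u$ then lie in $A$. They visit once each the tubes of level $N$ that belong to a single band of level $m$, and this band has length $\asymp\ell$. At a visit to $T_{N,j}$, Theorem \ref{spread} gives $Y_u\ge c\ell_{n,j}^2$. If $n\ge m$, Lemma \ref{geo}(ii) yields $\overline Y\ge c\ell^2\beta^{-2(n-n_w)}$. If $n<m$ the same bound holds, because then $\ell_{n,j}\asymp\ell$.

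For the upper bound take $Y_u=\min\{(x_{u+t}-x_u)^2,|T_{k,t_w}|^2\}$. By Eq.~(\ref{tail}) at time $t_w$, the truncation changes the mean at $u=t_w$ by $O(\ell^2e^{-c\Lambda_w})$. At the same cost we may assume that the trajectory is $k$-regular with phase $0$ on $[0,3t_w]$.

Let $n_*$ be the largest level not exceeding $n$ at which the trajectory is regular on $[t_w,t_w+t+t_x]$. Since $2^{N}$ divides $t$, the points $x_u$ and $x_{u+t}$ share a tube of level $n_*$. If $n_*\ge m$, these tubes correspond, equally often, to all the sub-bands of one band of level $m$ and length $\asymp\ell$. Lemma \ref{geo}(ii) then gives $\overline Y\le C\ell^2\beta^{-2(n_*-n_w)}$. If $n_*<m$, this bound follows from the truncation. By Eq.~(\ref{survive}), with a larger $C$ to cover $i<K_0$, we have $P(n-n_*>i)\le C\exp(-c\nu^{2i})$ for all $i\ge0$. So $\langle\beta^{2(n-n_*)}\rangle\le C$, and $\langle\overline Y\rangle\le C\ell^2\beta^{-2(n-n_w)}$. Equations (\ref{sandwich}) and (\ref{average}) complete the proof.
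\end{proof}

Letting $t_w\to\infty$ gives the equilibrium correlation $c_{\rm eq}$. For multiples $t$ of $t_x$ up to $t_xe^{1/\sigma^2}$,
\begin{equation}
1-c_{\rm eq}(t)\asymp[\sigma^2\ln(2+t/t_x)]^{b}. \label{eq}
\end{equation}
The departure from the plateau is thus a power of $\ln t$. A stretched exponential with a fixed exponent would give a power of $t$, so it is excluded.

Let $\tau_\alpha$ be the first such lag at which $c_{\rm eq}\le1/2$. Equation (\ref{eq}) gives $\ln\tau_\alpha\ge c/\sigma^2$. The lower bound $e^{-C/\sigma^2}$ on the transition density gives the opposite inequality, so $\ln\tau_\alpha\asymp\sigma^{-2}$.

At the fixed lag $t=t_x$, Theorem \ref{aging} reads $1-c_e\asymp\Lambda(t_w)^{-b}$. This falls from order one to order $\sigma^{2b}$, and it comes within a bounded factor of its limit only when $\ln t_w\ge c/\sigma^2$. The TTI reported in Ref.~\cite{br} at moderate multiples of $t_x$ can therefore only be approximate. A logarithmic drift of this kind is hard to detect in a simulation.

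\section{Diffusion and arrest}

Near vitrification the mean square displacement of a molecule stays on a plateau until its cage breaks, and then grows linearly. Reference \cite{br} models this with the repeated-cell map
\begin{equation}
X_{t+1}=F(X_t)+\sigma\xi_{t+1},\qquad F(X)=\operatorname{sgn}(X)\,|1-\mu X^2|\quad(-1\le X<1).
\end{equation}
The cell has width two, so we continue the map by $F(X+2)=F(X)+2$.

Without noise each interval between consecutive integers is invariant. Away from the integers, $F$ commutes with the reflection about any integer. It follows that $\dist(X_t,2\mathbb Z)$ is the same Markov chain as $|x_t|$ in Eq.~(\ref{model}). For fixed $\sigma>0$ the process $X_t$ modulo $2$ mixes exponentially. Hence $D=\lim\av{(X_t-X_0)^2}/2t$ exists and does not depend on the initial ensemble. Let $W(X)$ be the odd integer nearest to $X$, and write $W_t=W(X_t)$.

\begin{theorem}\label{diff}
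$D\asymp\sigma^\theta$, with $\theta$ given by Eq.~(\ref{exponents}). If $X_0\in[-1,1)$ has the stationary law modulo $2$, then uniformly in $t\ge1$
\begin{equation}
\av{(W_t-W_0)^2}=2Dt\,[1+O(\sigma)],\qquad\Var X_t\asymp1+\sigma^\theta t . \label{msd}
\end{equation}
\end{theorem}

The exponent comes from the stationary density $\rho$ of Eq.~(\ref{model}) near the critical point.

\begin{lemma}\label{density}
$\rho(y)\asymp(\alpha/2)^N$ for $|y|\le\sigma$.
\end{lemma}

\begin{proof}
We use the stationary process. By Lemma \ref{occ} it visits $T_{N,0}$ in $2^N$ consecutive steps with probability at least $1/2$, so $\pi(T_{N,0})\ge2^{-N-1}$. Also $|y/\lambda_n|\le Cs_n$ is small for all $n\le N$. Lemma \ref{minor} now gives $\rho(y)\ge\pi(T_{N,0})\epsilon_N/|\lambda_N|\ge c(\alpha/2)^N$.

For the upper bound we need a counting inequality. Let $E_u$ be the time translates of an event that depends on the trajectory up to time $u$ and implies $x_u\in T_{n,0}$. Given $E_u$, with probability at least $1/2$ there is no return to $T_{n,0}$ in the next $L-1$ steps, where $L=2^n$. With this extra condition the events for $0\le u<L$ are disjoint. Hence
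\begin{equation}
P(E_0)\le2^{1-n}P\Big(\bigcup_{0\le u<L}E_u\Big). \label{count}
\end{equation}
In particular $\pi(T_{n,0})\le2^{1-n}$.

Let $\Omega_n$ be the event of $n$-regularity with phase $0$ on $[-2^n,0]$. We bound the density of $x_0$ at $y$ separately on $\Omega_N$, on the complement of $\Omega_0$, and on each $\Omega_n\setminus\Omega_{n+1}$. On $\Omega_N$ it is at most $C(\alpha/2)^N$, by Lemma \ref{block}(b) with $r=0$. On the complement of $\Omega_0$ it is at most $C\sigma^{-1}e^{-c/\sigma^2}$, by Lemma \ref{occ}.

Now suppose that $\Omega_n\setminus\Omega_{n+1}$ occurs and $x_0=y$. We claim that, for a small constant $\eta_1$, either the last block of level $n$ has $\Delta\ge\eta_1$, or the trajectory is not $(n+1)$-regular on $[-2L,-L]$.

Suppose neither holds. Then $|M_j|\le2\eta_1+Cs_n$ for $0\le j\le L$, so every $M_j$ lies in $[a_n,a_na_{n+1}]$. For $j\ge1$ this means $x_{j-L}\in I_{n+1,L+j}$. For $j=0$ it gives $x_{-L}\in I_{n+1,L}$, because the negative preimage under $f_n$ lies outside $U(\eta)$. The point $f(x_{-L})$ is at distance at least $c\ell_{n,1}$ from the walls, so $\Delta<\eta_1$ rules out a reflection in that step. The two halves of $[-2L,0]$ are then $(n+1)$-regular with the same phase. So $\Omega_{n+1}$ occurs, and this contradiction proves the claim.

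For the first alternative we use $\pi(T_{n,0})\le2^{1-n}$ and Lemma \ref{block}(b) with $r=\eta_1$. The second alternative, together with $x_{-L}\in T_{n,0}$, has probability at most $C2^{-n}e^{-c/s_n^2}$, by Eqs.~(\ref{count}) and (\ref{reg}). We then use Lemma \ref{block}(b) with $r=0$. In both cases the density is at most $C(\alpha/2)^ns_n^{-1}e^{-c/s_n^2}\le C(\alpha/2)^n$. Since $\alpha>2$, the sum over $n<N$ is at most $C(\alpha/2)^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diff}]
We first find the stationary rate $r$ of jumps of $W_t$. Let $\phi$ be the density of $\sigma\xi$, and let $x$ have the law $\pi$. Up to errors $O(e^{-c/\sigma^2})$,
\[
r=P\big(\sigma\xi>|f(x)|\big),\qquad\rho(y)=\av{\phi(y-f(x))}\quad(|y|\le\sigma).
\]
The bound $P(\xi>a)\le e^{-a^2/2}$ gives $r\le C\sigma\rho(0)$. To the same accuracy,
\[
\rho(\sigma)+\rho(-\sigma)=2e^{-1/2}\av{\phi(f(x))\cosh(f(x)/\sigma)} .
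\]
By Lemma \ref{density}, the points with $|f(x)|>K\sigma$ thus contribute at most half of $\rho(0)$ when $K$ is a large constant. So $P(|f(x)|\le K\sigma)\ge c\sigma\rho(0)$, and
\begin{equation}
r\asymp\sigma(\alpha/2)^N\asymp\sigma^\theta .
\end{equation}

Next we show that a jump is almost uncorrelated with the later motion. Let $m_u(X)$ be the mean of $W_u-W_0$ for a start at a noninteger $X$. Put $\bar m=\sup_{X,\,u\le t}|m_u(X)|$, which is finite. If $d=\dist(X,2\mathbb Z)$, then $|F(X)-W(X)|\le\mu d^2$. We have
\[
m_u(X)=\av{\Psi(F(X)+\sigma\xi)},\qquad\Psi(Z)=W(Z)-W(X)+m_{u-1}(Z).
\]
By reflection symmetry $\Psi$ is odd about $W(X)$. So $\av{\Psi(W(X)+a+\sigma\xi)}$ vanishes at $a=0$. Its derivative in $a$ is $\av{\xi\Psi}/\sigma$, which is $O((1+\bar m)/\sigma)$ for $|a|\le1$. Therefore
\begin{equation}
|m_u(X)|\le C(1+\bar m)\,d^2/\sigma . \label{bias}
\end{equation}

Condition on the position before a jump and on the direction of the jump. The overshoot beyond the even integer then exceeds $\sigma z$ with probability at most $e^{-z^2/2}$. The value of $d$ just after the jump is at most this overshoot. Stopping at the first jump and using Eq.~(\ref{bias}) gives $\bar m\le C+C\sigma(1+\bar m)$. Hence $\bar m\le C$, uniformly in $t$.

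With $\zeta_u=W_u-W_{u-1}$, the Markov property gives
\[
\av{(W_t-W_0)^2}=\sum_{u=1}^t\Big[\av{\zeta_u^2}+2\av{\zeta_u\,m_{t-u}(X_u)}\Big].
\]
By the overshoot bound the first term is $4r[1+O(\sigma)]$. By Eq.~(\ref{bias}) the second is $O(\sigma r)$. Since $|X_t-W_t|\le1$, we obtain $D=2r[1+O(\sigma)]$ and the first part of Eq.~(\ref{msd}). The second part follows because $\av{X_t}=0$ by symmetry, and $\av{X_t^2}\ge\int x^2d\pi\ge c$.
\end{proof}

The stationary ensemble therefore has a plateau of duration $\sigma^{-\theta}$, followed by normal diffusion. As $\sigma\to0$ no subdiffusive power law develops between them.

\section{Final remarks}

We have found three distinct time scales at the noise-perturbed onset of chaos:
\[
t_x\asymp\sigma^{-0.367},\qquad D^{-1}\asymp\sigma^{-0.881},\qquad\ln\tau_\alpha\asymp\sigma^{-2}.
\]
The first marks the start of the slow relaxation, as proposed in Refs.~\cite{robledo,br}. The second is the lifetime of a cage. The third is the time needed for structural relaxation and for TTI. Between the first and the third the system ages according to Eq.~(\ref{main}). In the language of glasses, diffusion decouples from relaxation: $Dt_x\to0$ while $D\tau_\alpha\to\infty$.

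The results also make the landscape picture of Ref.~\cite{br} quantitative. The role of temperature is played by $\sigma^2$. Level $n$ has barriers of order $\nu^{-2n}$ and basins of mean square width $\beta^{-2n}$, and $b$ is the ratio of the two decay rates.

Our bounds fix exponents but not amplitudes, which may oscillate with $\ln\sigma$ and $\ln\Lambda$. We have not treated $c_e$ at lags that are not multiples of $t_x$, where it also reflects the deterministic oscillation between bands. Nor have we determined how it approaches zero for $t\gg t_w$. The location of $\mu_c(\sigma)$ is not derived here; the theorems hold at every point of the window (\ref{window}). Finally, the time scale $\exp(c/\sigma^2)$ depends on the Gaussian tails of the noise. With weak bounded noise the coarse bands would never be left.

\end{document}
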